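\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Pb}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\di}{\mathrm d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\title{Donsker Scaling Limits of Perturbed Random Walks:\\ a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains that move as centred lattice random walks on $m$ rays and are redistributed by a membrane whenever they step off a ray. The steps need only be attracted to the normal law, and the jumps from the membrane are arbitrary. We prove that the Donsker scaling converges if and only if the probabilities of escaping along the rays are jointly regularly varying with a negative index $-\alpha$. In that case $\alpha\le1$. The limit is Walsh's Brownian motion if $\alpha=1$, and a Walsh process with $\alpha$-stable jumps out of the origin if $\alpha<1$. For square integrable steps, we replace the linear growth condition of Pavlyukevich and Pilipenko by a summability condition that is necessary and sufficient for integrability of the stationary entrance law. We also find all scaling limits of square integrable walks on $\Z$ with a finite membrane.
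\end{abstract}

\tableofcontents

\section{Introduction}

By Donsker's invariance principle, a centred random walk whose steps are attracted to the normal law converges, after rescaling, to a Brownian motion. Suppose that the transition probabilities of an integer-valued walk are changed on a set of sites, called a \emph{membrane}. Does the chain still converge under the same scaling, and what is the limit?

Harrison and Shepp \cite{HS} showed that a simple random walk with a biased step at the origin converges to a skew Brownian motion (SBM). More general steps and membranes were treated in \cite{IP,NP,PV}, among others. The result closest to ours is Theorem 3.3 of Pavlyukevich and Pilipenko \cite{PP}. Their chain $(R(k),l(k))$ lives on $\Z\times\{1,\dots,m\}$. While $R>0$, it moves as a random walk with centred square integrable steps $\xi^{(l)}$. From a state with $R\le0$ it returns to the positive side in one step, possibly with a new label. Under the growth condition
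\begin{equation}\label{A3}
\E_{(-y,i)}R(1)\le C(1+y),\qquad y\ge0,\quad 1\le i\le m,
\end{equation}
they proved convergence to Walsh's Brownian motion (WBM). Its weights are expressed through the stationary law of the successive entrance points. On $\Z$ this yields an SBM whenever the jumps from a finite membrane are integrable.

Less is known without integrability. The results of \cite{PPr14,IPP,PS} concern independent, identically distributed positive jumps attracted to an $\alpha$-stable law with $\alpha<1$. The limit is then a Brownian motion on a half-line that leaves zero by jumps. Li and Wang \cite{LW} approximate all of Feller's Brownian motions on a half-line by simple walks whose boundary rule is tuned to the scaling parameter. Accounts of the subject are given in the monograph \cite{IMPS} and in the recent survey \cite{Pil}, whose main question is the one above.

These works give sufficient conditions. We give a necessary and sufficient one for a fixed membrane (Theorem~\ref{T1}), and we identify every possible limit. Both \eqref{A3} and the finiteness of the variances are dropped. The criterion can be read off from the stationary entrance measure (Theorem~\ref{T2}). For square integrable steps it becomes explicit (Theorem~\ref{T3}). In particular, the conclusion of \cite[Theorem 3.3]{PP} holds with \eqref{A3} replaced by
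\begin{equation}\label{Gamma0}
\sum_{i=1}^m\sum_{y\ge0}\Pb(\xi^{(i)}<-y)\,\E_{(-y,i)}R(1)<\infty ,
\end{equation}
and \eqref{Gamma0} is exactly the condition under which the expectations defining the weights are finite.

Here is the simplest special case of the non-integrable regime. Let a walk on $\Z$ have centred steps of variance $1$ away from $0$, under the irreducibility assumptions of Theorem~\ref{T4}. Let its jump $\eta$ from $0$ satisfy $\E|\eta|=\infty$, and put $\ell_\pm(r)=\E\min(\eta^\pm,r)$. Then the Donsker scaling converges if and only if $\ell_++\ell_-$ varies regularly with an index in $[0,1)$ and the limit
\[
\gamma=\lim_{r\to\infty}\frac{\ell_+(r)-\ell_-(r)}{\ell_+(r)+\ell_-(r)}
\]
exists. The limit process is continuous exactly when the index is $0$, and it is then the SBM with parameter $\gamma$. This extends the formula $\gamma=\E\eta/\E|\eta|$ that Harrison and Shepp announced for the simple walk.

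With infinite variance the overshoots need not be tight, and the chain is not known in advance to be recurrent. The main step of our proof shows that convergence forces the chain to visit one fixed state between any two macroscopic excursions, with probability tending to one. It is an induction over scales. The subsequent approximation by large excursions is a known device, see Lambert and Simatos \cite{LS}, Yano \cite{Yano} and Pilipenko and Prykhodko \cite{PPr15}. The form of our criterion parallels Lamperti's condition in the arcsine law \cite{Lam}. We do not treat non-lattice steps or heavy-tailed holding times in the membrane.

Section~\ref{S2} describes the limit processes. Section~\ref{S3} states the results, and Section~\ref{S4} gives examples. The proofs occupy Sections~\ref{S5}--\ref{S7}.

\section{Walsh's Brownian motion and its versions with jumps}\label{S2}

Let $e_1,\dots,e_m$ be the coordinate vectors of $\R^m$. Put $E_i=\{ue_i\colon u>0\}$ and $E^m=\{0\}\cup E_1\cup\dots\cup E_m$. Let $\mathsf K_u$ be the law of a standard Brownian motion started at $u>0$ and killed at $0$. Let $\mathbf n_1$ be It\^o's measure of positive Brownian excursions, normalised so that the excursions of height at least $a$ have mass $1/a$. For $0<\alpha<1$ put
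\[
\mathbf n_\alpha=\alpha(1-\alpha)\int_0^\infty \mathsf K_u\,u^{-1-\alpha}\,\di u .
\]

Fix $\alpha\in(0,1]$ and a probability vector $\bp=(p_1,\dots,p_m)$. Take a Poisson point process of excursions with intensity $\mathbf n_\alpha$. Place each excursion on $E_i$ with probability $p_i$, independently, and concatenate them with no delay at $0$. It\^o's synthesis \cite{Ito} gives a c\`adl\`ag strong Markov process on $E^m$. We denote it by $W_{\alpha,\bp}(\cdot,x)$, where $x$ is the starting point. If $x\ne0$, the process first moves as a Brownian motion along its ray until it hits $0$.

The process $W_{1,\bp}$ is the WBM with weights $\bp$ \cite{Walsh}. For $m=2$ the difference of its coordinates is the SBM with parameter $p_1-p_2$. For $\alpha<1$ the process jumps out of the origin. It is one of the Brownian motions on a star graph described in \cite{BP}, and for $m=1$ it is the limit found in \cite{PPr14,IPP}.

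Under $\mathbf n_\alpha$, the excursions of height at least $a$ have mass $a^{-\alpha}$. Start the process at $0$, and let $\tau$ be the first time its norm is at least $\ve$. The formulas $\min(1,u/\ve)$ and $u(\ve-u)$ for the Brownian exit probability and mean exit time give
\begin{equation}\label{meanW}
\E\tau=\frac{\alpha}{2-\alpha}\,\ve^2 .
\end{equation}
They also show that $W_{\alpha,\bp}(\tau,0)/\ve$ has the law $\mu_{\alpha,\bp}$ determined by
\begin{equation}\label{mu}
\mu_{\alpha,\bp}\{e_i\}=\alpha p_i,\qquad \mu_{\alpha,\bp}\{x\in E_i\colon |x|>a\}=(1-\alpha)p_i\,a^{-\alpha},\quad a\ge1 .
\end{equation}

\section{Criteria for convergence}\label{S3}

Let $\cN^m=\N\times\{1,\dots,m\}$ be the union of $m$ rays, and let $M$ be a countable set, the membrane. Let $\cX$ be a Markov chain on $\cN^m\cup M$ that satisfies the following assumptions.

\medskip\noindent$\mathbf H_1$. For each $i$ there is an integer-valued random variable $\xi^{(i)}$ with
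\[
\Pb_{(x,i)}\big(\cX(1)=(y,i)\big)\ge\Pb(\xi^{(i)}=y-x),\qquad x,y\in\N .
\]
This variable is centred and attracted to the normal law, and its support generates the group $\Z$.

\smallskip\noindent$\mathbf H_2$. The mean time needed to leave $M$ is bounded over all initial states in $M$.

\smallskip\noindent$\mathbf H_3$. The states of $\cN^m$ communicate, and some state $o\in M$ is accessible from them.

\medskip
We realise the chain as follows. A step from $(x,i)$ uses the next unused term $\xi$ of an i.i.d.\ sequence of copies of $\xi^{(i)}$. If $x+\xi\ge1$, the chain moves to $(x+\xi,i)$. Otherwise an \emph{exit} occurs, and the new state is drawn from the remaining part of the transition probability, which is arbitrary. The time $\sigma\ge1$ of the first exit is the time at which this new state is taken. A \emph{sojourn} is a maximal stretch of the path on a ray that is not interrupted by an exit. A \emph{cycle} is the path from $o$ until its first return to $o$, or the whole path if there is no return.

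Let $S^{(i)}$ be the random walk with steps $\xi^{(i)}$, and let $v_i^2\le\infty$ be their variance. Choose continuous, strictly increasing functions $b_i$ with $b_i(0)=0$ such that $S^{(i)}([r^2\cdot])/b_i(r)$ converges to a standard Brownian motion as $r\to\infty$. They vary regularly with index $1$. We take $b_i(r)=v_ir$ if $v_i<\infty$. The Donsker scaling of $\cX$ is
\[
X^n(t)=\frac{x}{b_i(\sqrt n)}\,e_i\ \text{ if }\cX([nt])=(x,i),\qquad X^n(t)=0\ \text{ if }\cX([nt])\in M .
\]
Convergence of processes refers to $D([0,\infty),\R^m)$ with the $J_1$ topology.

To compare the rays, put $\rho(x,i)=b_i^{-1}(x)$ and $\Phi(x,i)=\rho(x,i)e_i$, and let $\rho$ and $\Phi$ vanish on $M$. Define
\[
\tau_r=\inf\{k\ge0\colon\rho(\cX(k))\ge r\},\qquad
q_i(r)=\Pb_o\big(\text{the cycle contains a state $(x,i)$ with }x\ge b_i(r)\big).
\]
For non-negative functions we write $(f_1,\dots,f_m)\in\RV(\beta,\bp)$ if $f=\sum_i f_i$ is finite, varies regularly at infinity with index $\beta$, and $f_i/f\to p_i$ for all $i$. Given $\bp$, we call the $i$-th ray \emph{regular} if $p_i>0$ or $v_i<\infty$.

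\begin{thm}\label{T1}
Under $\mathbf H_1$--$\mathbf H_3$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] For some fixed initial state, $X^n$ converges in distribution.
\item[(b)] For some fixed initial state, $\Phi(\cX(\tau_r))/r$ converges in distribution as $r\to\infty$.
\item[(c)] $(q_1,\dots,q_m)\in\RV(-\alpha,\bp)$ for some $\alpha>0$ and some probability vector $\bp$.
\end{enumerate}
If they hold, then $\alpha\le1$, the state $o$ is recurrent, and $X^n\Rightarrow W_{\alpha,\bp}(\cdot,0)$ for every fixed initial state. If the initial states depend on $n$, lie on regular rays and satisfy $X^n(0)\to x$, then $X^n\Rightarrow W_{\alpha,\bp}(\cdot,x)$.
\end{thm}

Thus the limit is a WBM if and only if (c) holds with $\alpha=1$, and no other continuous limit is possible.

Suppose that $o$ is recurrent, and let $\pi(z)$ be the mean number of sojourns in a cycle that start at $z\in\cN^m$. If $\pi$ has finite mass, the law of large numbers over cycles shows that its normalisation is the unique stationary law of the chain of entrance points. This law is denoted by $\pi_{\rm entrance}$ in \cite{PP}. Let $U_i(y)$ be the mean number of strict descending ladder points of $S^{(i)}$ in $(-y,0]$, the starting point $0$ included. Put
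\[
\Pi_i(r)=\sum_{x\ge1}\pi(x,i)\min\Big(1,\frac{U_i(x)}{U_i(b_i(r))}\Big).
\]

\begin{thm}\label{T2}
Assume $\mathbf H_1$--$\mathbf H_3$, and let $o$ be recurrent. If $(\Pi_1,\dots,\Pi_m)\in\RV(-\alpha,\bp)$ with $\alpha>0$, then (c) holds with the same $\alpha$ and $\bp$. Conversely, if (c) holds and all rays are regular, then $\Pi_i\sim q_i$ for all $i$.
\end{thm}

We make no claim about the converse when a ray has both zero weight and infinite variance. Theorem~\ref{T1} covers that case.

Now let all variances be finite. Write $R(x,i)=x$. Let $V_i(x)$ be $x$ minus the mean of the first non-positive value of $x+S^{(i)}$. For $z,z'\in\cN^m$, let $Q(z,z')$ be the probability that the step from $z$ is an exit and the next sojourn starts at $z'$. Put
\[
\Gamma=\sum_{z,z'\in\cN^m}Q(z,z')R(z'),\qquad \ell_i(r)=\sum_{x\ge1}\pi(x,i)\min(x/v_i,r).
\]

\begin{thm}\label{T3}
Assume $\mathbf H_1$--$\mathbf H_3$ and $v_i<\infty$ for all $i$. Then $o$ is recurrent and $\pi$ has finite mass. Moreover, $\sum_z\pi(z)R(z)<\infty$ if and only if $\Gamma<\infty$.
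\begin{enumerate}
\item[(i)] If $\Gamma<\infty$, then (c) holds with $\alpha=1$. The limit is the WBM with weights
\begin{equation}\label{weights}
p_i=\frac{v_i^{-1}\sum_x\pi(x,i)V_i(x)}{\sum_jv_j^{-1}\sum_x\pi(x,j)V_j(x)} .
\end{equation}
\item[(ii)] If $\Gamma=\infty$, then (a) holds if and only if $(\ell_1,\dots,\ell_m)\in\RV(1-\alpha,\bp)$ for some $\alpha\in(0,1]$ and some $\bp$. The limit is then $W_{\alpha,\bp}$.
\end{enumerate}
\end{thm}

\begin{remk}\label{Rem}
The chain of \cite[Theorem 3.3]{PP} satisfies $\mathbf H_1$--$\mathbf H_3$ with $M=\{(x,i)\colon x\le0\}$. Here $\Gamma$ is the sum in \eqref{Gamma0}, which is finite under \eqref{A3}, and \eqref{weights} is the formula of \cite{PP}. That paper keeps the negative values of $R$ in $X^n$. They are bounded by the largest step, so this does not affect the limit. It also allows initial states in $M$ of size $o(\sqrt n)$. Under \eqref{A3} these lead in one step to states of the same order on the rays.

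The joint convergence with local time in \cite{PP} persists whenever $\alpha=1$. Let $R(0)>0$, and write
\[
\frac{R([nt])}{v_{l([nt])}\sqrt n}=|X^n(0)|+B^n(t)+L^n(t),
\]
where $B^n$ collects the steps made from the rays and $L^n$ those made from $M$. The limit spends no time at $0$, so the time spent in $M$ is $o(n)$. By the martingale invariance principle, $B^n$ converges to a Brownian motion $B$. Every limit point $(X,B,L)$ of $(X^n,B^n,L^n)$ satisfies $|X|=|x|+B+L$, where $L$ is continuous, non-decreasing and grows only when $X=0$. By Skorokhod's lemma and L\'evy's theorem, $L$ is the local time of $X$ at $0$.
\end{remk}

Finally, let $Z$ be a Markov chain on $\Z$ with steps $\xi_+$ to the right of $\{-d,\dots,d\}$ and steps $\xi_-$ to the left of it. Assume that $\xi_\pm$ are centred, have variances $v_\pm^2\in(0,\infty)$, and each generate $\Z$. Assume also that the states outside $\{-d,\dots,d\}$ communicate, and that $Z$ leaves this set almost surely. Put $\varphi(x)=x^+/v_+-x^-/v_-$. By Theorem~\ref{T3} the state $d$ is recurrent, so the chain watched only on $\{-d,\dots,d\}$ has a unique stationary law. Let $\eta$ be distributed as $\varphi(Z(1))$ when $Z(0)$ has this law. For $d=0$ it is simply the rescaled jump from the origin.

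\begin{thm}\label{T4}
If $\E|\eta|<\infty$, then $\varphi(Z([n\cdot])/\sqrt n)$ converges to an SBM. If $\E|\eta|=\infty$, then it converges in distribution if and only if
\[
\big(\E\min(\eta^+,r),\ \E\min(\eta^-,r)\big)\in\RV(1-\alpha,\bp)
\]
for some $\alpha\in(0,1]$ and some $\bp=(p_+,p_-)$. The limit is the difference of the coordinates of $W_{\alpha,\bp}$. For $\alpha=1$ it is the SBM with parameter $p_+-p_-$.
\end{thm}

The first assertion is \cite[Theorem 3.5]{PP}. For $\alpha<1$, Karamata's theorem and the monotone density theorem \cite{BGT} turn the condition into
$(\Pb(\eta>r),\Pb(\eta<-r))\in\RV(-\alpha,\bp)$.

\section{Examples}\label{S4}

\begin{expl}
In Theorem~\ref{T4} let $d=0$ and $\Pb_0(\pm Z(1)>t)\sim c_\pm/t$ with $c_\pm>0$. Then $\E\min(\eta^\pm,r)\sim c_\pm v_\pm^{-1}\log r$. Although the jumps are not integrable, the limit is the SBM with
\[
\gamma=\frac{c_+/v_+-c_-/v_-}{c_+/v_++c_-/v_-}.
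\]
If instead $\Pb(|\eta|>r)$ is slowly varying, there is no limit.
\end{expl}

\begin{expl}
A deterministic membrane can produce a discontinuous limit. Take one ray and $M=\{0,-1,-2,\dots\}$. Let the step have finite variance and $\Pb(\xi<-y)\sim cy^{-\kappa}$ with $\kappa>2$. From $-y$ let the chain jump to $\lceil(1+y)^\beta\rceil$, where $\beta>0$. Condition \eqref{A3} means $\beta\le1$, whereas $\Gamma<\infty$ means $\beta<\kappa-1$. We claim that the limit always exists, with
\[
\alpha=1\ \text{ if }\beta\le\kappa-1,\qquad \alpha=\frac{\kappa-2}{\beta-1}\ \text{ if }\beta>\kappa-1 .
\]
So \eqref{Gamma0} detects the exact exponent at which continuity is lost.

It suffices to consider $\beta\ge\kappa-1$. Put $\bar\pi(t)=\sum_{x>t}\pi(x)$ and $\Lambda(t)=\int_0^t\bar\pi$. This function is concave, and it is unbounded because $\Gamma=\infty$. By \eqref{gbound} and \eqref{balance} below, the mean number of visits to $x$ in a cycle is asymptotic to a constant multiple of $\Lambda(x)$, and
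\[
\bar\pi(t)\sim c'\,s^{1-\kappa}\int_0^\infty\Lambda(sw)(1+w)^{-\kappa}\,\di w,\qquad s=t^{1/\beta}.
\]
Concavity gives $\min(1,w)\le\Lambda(sw)/\Lambda(s)\le\max(1,w)$. Hence small and large $w$ contribute a uniformly small fraction of the integral.

Let $0\le a_1\le a_2\le1$ be the best exponents such that, for every $u>1$, all limit points of $\Lambda(ut)/\Lambda(t)$ lie in $[u^{a_1},u^{a_2}]$. By the last display, $\bar\pi$ has the same property with the exponents $(1-\kappa+a_j)/\beta$. Integration gives
\[
a_1\ge1+\frac{1-\kappa+a_1}{\beta},\qquad a_2\le1+\frac{1-\kappa+a_2}{\beta}.
\]
As $\beta>1$, this forces $a_1=a_2=1-(\kappa-2)/(\beta-1)$. Theorem~\ref{T3}(ii) proves the claim.
\end{expl}

\begin{expl}
Let $M=\{o\}$, let every exit lead to $o$, and let the chain jump from $o$ according to a law $\pi$ that charges every ray. For two rays and finite variances this is the model of \cite{NP}. Each cycle has one sojourn, so $q_i\sim\Pi_i$ by Lemma~\ref{ruin}. Suitable tails of $\pi$ produce every process $W_{\alpha,\bp}$.

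Now allow infinite variances, and suppose that all $c_i=\sum_x\pi(x,i)U_i(x)$ are finite. Then $q_i(r)\sim c_i/U_i(b_i(r))$, which varies regularly with index $-1$. A limit exists if and only if the proportions of these $m$ functions converge, and it is the WBM with the limiting proportions as weights. If $\xi^{(i)}\ge-1$, then $U_i(x)=x$ on $\N$. For two such rays there is therefore no limit when $b_1/b_2$ has no limit in $[0,\infty]$, even if $\pi$ has finite support.
\end{expl}

\section{Proof of Theorem \ref{T1}}\label{S5}

The proof has six steps. We write $T_z=\inf\{k\ge0\colon\cX(k)=z\}$ and $y_i(r)=(\lceil b_i(r)\rceil,i)$, and we work with
\[
Y^r(t)=\Phi(\cX([r^2t]))/r .
\]
The process $X^n$ is the image of $Y^{\sqrt n}$ under the map $ue_i\mapsto e_i\,b_i(u\sqrt n)/b_i(\sqrt n)$. This map and its inverse tend to the identity locally uniformly, by the uniform convergence theorem \cite{BGT}. Also, $Y^r$ differs from $Y^{\sqrt n}$, $n=[r^2]$, only by linear changes of space and time that tend to the identity. So $X^n$ converges if and only if $Y^r$ does, and the limits agree.

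\medskip\noindent\textbf{Step 1. The walk on a ray.}
We drop the index $i$ where possible. The support of $\xi$ generates $\Z$ and contains numbers of both signs, so $-1$ is a sum of possible steps. Taking the positive ones first gives a path from $x$ to $x-1$ that stays in $[x,x+D]$ before its last step, with $D$ independent of $x$. A symmetric statement holds for $+1$. In particular, both strict ladder heights have size $1$ with positive probability.

Let $u^-$ and $u^+$ be the renewal mass functions of the strict descending and weak ascending ladder heights. The Green function of the walk killed on leaving $\N$ is \cite[\S19]{Spitzer}
\begin{equation}\label{green}
g(x,y)=\sum_{k=1}^{\min(x,y)}u^-(x-k)\,u^+(y-k).
\end{equation}
If $v<\infty$, the ladder heights have finite means \cite[\S18]{Spitzer}. Then $u^\pm$ are positive and have positive limits, whence
\begin{equation}\label{gbound}
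c\min(x,y)\le g(x,y)\le C\min(x,y),\qquad \frac{g(x,y)}{\min(x,y)}\to c_0>0\ \text{ as }\min(x,y)\to\infty .
\end{equation}
In this case, uniformly in $x$,
\begin{equation}\label{tight}
\Pb_{(x,i)}\big(\cX(\sigma-1)=(y,i)\big)=g(x,y)\Pb(\xi\le-y)\le Cy\,\Pb(\xi\le-y),
\end{equation}
and the right-hand side is summable in $y$.

\begin{lem}\label{L1}
Let $z_r$ lie on the $i$-th ray, with $\rho(z_r)/r\to u\in(0,\infty)$.
\begin{enumerate}
\item[(i)] Under $\Pb_{z_r}$, the process $Y^r$ killed at $\sigma/r^2$ converges, together with its lifetime, to a Brownian motion on $E_i$ started at $ue_i$ and killed at $0$. Also, $\Pb_{z_r}(\tau_{ar}<\sigma)\to\min(1,u/a)$ for $a>0$.
\item[(ii)] If $1\le u<A$, then $\liminf\Pb_{z_r}(T_{y_i(r)}<\sigma\wedge\tau_{Ar})\ge (A-u)/(A-1)$. Consequently, $\Pb_{z_r}(T_{y_i(r)}<\sigma)\to1$ if $u\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the invariance principle for $S$. The same principle shows that, with probability tending to $(A-u)/(A-1)$, the walk comes within $o(b(r))$ of the site $y_i(r)$ before $\sigma\wedge\tau_{Ar}$. In $o(r^2)$ steps it moves by $o(b(r))$ in probability. So it is enough to show that the free walk hits a point $d_r=o(b(r))$ within $o(r^2)$ steps, in probability.

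Making the walk lazy only delays the hitting time, so we may assume that its span is $1$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} states that
\[
\sup_x\big|a_k\Pb(S(k)=x)-(2\pi)^{-1/2}e^{-x^2/2a_k^2}\big|\to0,
\]
where the norming sequence $a_k$ varies regularly with index $1/2$. Let $N=[\delta r^2]$ with $\delta>0$ fixed. Then $d_r=o(a_N)$, and the two sums in
\[
\sum_{k\le N}\Pb(S(k)=d_r)\le\Pb(S\text{ hits $d_r$ by time }N)\sum_{k\le N}\Pb(S(k)=0)
\]
are both asymptotic to $(2\pi)^{-1/2}\sum_{1\le k\le N}a_k^{-1}$. Hence the hitting probability tends to $1$.
\end{proof}

The lemma applies to every convergent sequence of starting points, so it gives uniform bounds. For fixed $A\ge2$ and all large $r$,
\begin{equation}\label{third}
\Pb_z(T_{y_i(r)}<\tau_{Ar})\ge\tfrac13\quad\text{for all $z$ on the $i$-th ray with } r\le\rho(z)\le Ar/2 .
\end{equation}
Likewise, $\Pb_z(T_{y_i(r)}<\sigma)\to1$ uniformly over such $z$.

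\begin{lem}\label{L2}
There is a constant $C$ such that $\E_z\tau_r\le Cr^2$ for all states $z$ and all $r\ge1$.
\end{lem}

\begin{proof}
Form $S^{(i)}$ from the sequence of steps reserved for the $i$-th ray. Let $K_i$ be the first $k$ with $S^{(i)}(k)-\min_{j\le k}S^{(i)}(j)\ge b_i(r)$, and let $j$ attain this minimum. Once the chain uses step number $j+1$, it stays on the ray through step number $K_i$ and ends above $b_i(r)$. So it makes at most $K_i$ steps from this ray before $\tau_r$.

For large $r$, each block of $\lceil r^2\rceil$ steps has sum at least $b_i(r)$ with probability bounded away from $0$. Hence $\E K_i\le Cr^2$. Every stay in $M$, except an initial one, follows a step from a ray and has bounded conditional mean by $\mathbf H_2$.
\end{proof}

\noindent\textbf{Step 2. Returns to $o$.}
The proof rests on the following property of a ray:
\begin{equation}
\lim_{K\to\infty}\limsup_{r\to\infty}\Pb_{y_i(r)}(\tau_{Kr}<T_o)=0.\tag{R$_i$}
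\end{equation}
Let $B_s$ be the event that $\rho(\cX(k))\ge s$ for some $k\in[\sigma,T_o]$. Let $q(r)$ be the probability that $\rho\ge r$ somewhere in the cycle. Let $\mu_r$ be the law of $\Phi(\cX(\tau_r))/r$ under $\Pb_o$.

If $o$ is recurrent, then $T_o<\infty$ almost surely from every state, by $\mathbf H_2$ and $\mathbf H_3$. Therefore
\begin{equation}\label{fixed}
\Pb_z(\tau_r<T_o)\to0\quad\text{for every fixed }z .
\end{equation}
The cycles are then i.i.d., so $\mu_r$ is unchanged by conditioning on $\tau_r$ occurring in the first cycle.

\begin{lem}\label{L3}
Let $o$ be recurrent.
\begin{enumerate}
\item[(i)] If $v_i<\infty$, then $\sup_x\Pb_{(x,i)}(B_s)\to0$ as $s\to\infty$, and \textup{(R$_i$)} holds.
\item[(ii)] Assume \textup{(R$_i$)}. Let $z_r$ lie on the $i$-th ray with $\rho(z_r)/r\to u<\infty$, and let $\ve>0$. If $u>0$, then $\Pb_{z_r}(B_{\ve r})\to0$. If $u=0$, then $\Pb_{z_r}(\tau_{\ve r}<T_o)\to0$.
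\item[(iii)] Suppose that $\mu_r$ converges weakly to a probability measure $\mu$ along some sequence $r\to\infty$, and that \textup{(R$_j$)} holds whenever $\mu(E_j)>0$. Then, along this sequence,
\begin{equation}\label{key}
\frac{q_i(ar)}{q(r)}\to H_i(a):=\int_{E_i}\min(1,|x|/a)\,\mu(\di x),\qquad a\ge1,\quad 1\le i\le m .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{tight}, the laws of $\cX(\sigma)$ are tight uniformly in the starting site. The first assertion follows from \eqref{fixed}. The second follows from the first and Lemma~\ref{L1}(i).

(ii) Let $u>0$ and $0<\delta<u$. With probability tending to $1$, the walk visits $y_i(\delta r)$ before $\sigma$. Hence
\[
\limsup\Pb_{z_r}(B_{\ve r})\le\limsup\Pb_{y_i(\delta r)}(\tau_{\ve r}<T_o),
\]
and the right-hand side tends to $0$ with $\delta$. If $u=0$, we may assume that $z_r$ is constant or that $\rho(z_r)\to\infty$. In the first case use \eqref{fixed}. In the second use (R$_i$), noting that $z_r=y_i(\rho(z_r))$.

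(iii) Let $f_r(z)$ be the probability, starting from $z$, of reaching a state $(x,i)$ with $x\ge b_i(ar)$ before $T_o$. The strong Markov property gives $q_i(ar)=q(r)\,\E_of_r(\cX(\tau_r))$. Suppose that $\Phi(z_r)/r\to ue_j$, where $u\ge1$ and $\mu(E_j)>0$. By part (ii) and Lemma~\ref{L1}(i), $f_r(z_r)$ tends to $\min(1,u/a)$ if $j=i$, and to $0$ otherwise. The extended continuous mapping theorem yields \eqref{key}.
\end{proof}

\noindent\textbf{Step 3. (a) implies (b).}
Suppose that $Y^r\Rightarrow X$. For a c\`adl\`ag path $f$, let $t_a(f)$ be the first time at which $|f(t)|\ge a$ or $|f(t-)|\ge a$. For each $f$ and all but countably many $a$, both $t_a$ and the path stopped at $t_a$ are continuous functionals at $f$ \cite[VI.2.10--2.12]{JS}. By Fubini's theorem, we can fix $a>0$ for which this holds almost surely at $X$. Since $t_a(Y^r)=\tau_{ar}/r^2$, Lemma~\ref{L2} gives $t_a(X)<\infty$ almost surely. Hence $\Phi(\cX(\tau_{ar}))/r\Rightarrow X(t_a(X))$, which is (b).

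\medskip\noindent\textbf{Step 4. (b) forces returns to $o$.}
Let $z$ be the initial state in (b), let $\mu$ be the limit law, and put $I=\{i\colon\mu(E_i)>0\}$. We show that $o$ is recurrent and that (R$_i$) holds for all $i\in I$.

Choose $L\ge4$ such that $\mu\{x\in E_i\colon|x|<L/2\}>\mu(E_i)/2$ for $i\in I$. By \eqref{third}, there is $c>0$ such that, for large $r$,
\begin{equation}\label{reach}
\Pb_z(T_{y_i(r)}<\tau_{Lr})\ge c,\qquad i\in I .
\end{equation}
By the strong Markov property, for $s\ge Lr$ the law of $\cX(\tau_s)$ under $\Pb_{y_i(r)}$ is at most $c^{-1}$ times its law under $\Pb_z$.

Fix $\delta>0$. Call the level $s$ \emph{good} if $\cX(\tau_s)$ lies on a ray from $I$ and $\rho(\cX(\tau_s))<As/2$. By (b) and the comparison of laws, we can choose $A\ge L$, as large as we wish, such that for large $r$
\[
\Pb_{y_i(r)}(s\text{ is good})\ge1-\delta,\qquad i\in I,\quad s\ge Ar .
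\]
For $i\in I$ and $N\in\N$ put
\[
s_k=A^kr,\qquad \psi_A(s)=\min_{j\in I}\Pb_{y_j(s)}(T_o<\tau_{As}),\qquad F=\Pb_{y_i(r)}(T_o<\tau_{s_{N+1}}).
\]
Let $1\le k\le N$. With $\Pb_{y_i(r)}$-probability at least $1-F-\delta$, we have $\tau_{s_k}<T_o$ and the level $s_k$ is good. Given this event and the past at $\tau_{s_k}$, the chain hits $o$ before $\tau_{s_{k+1}}$ with probability at least $\psi_A(s_k)/3$, by \eqref{third}. The events $\{\tau_{s_k}<T_o<\tau_{s_{k+1}}\}$ are disjoint. Therefore, for large $r$,
\begin{equation}\label{scales}
F\ge\frac{1-F-\delta}{3}\sum_{k=1}^N\psi_A(s_k).
\end{equation}

First take $\delta=1/2$, a corresponding $A=A_0$, and $N=36$. If $F<1/4$, then \eqref{scales} gives $F\ge3\min_{1\le k\le36}\psi_A(s_k)$. By \eqref{third}, applied with $A^{38}$ in place of $A$, the chain started at $y_i(s_{37})$ hits $y_i(r)$ before $\tau_{As_{37}}$ with probability at least $1/3$. It then hits $o$ before $\tau_{As_{37}}$ with probability at least $F$. Taking the minimum over $i\in I$, we obtain for some $r_0$
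\begin{equation}\label{induct}
\psi_A(A^{37}r)\ge\min\Big(\frac1{12},\ \min_{1\le k\le36}\psi_A(A^kr)\Big),\qquad r\ge r_0 .
\end{equation}

For large $s$ we have $\psi_A(s)>0$. Indeed, the chain can descend from $y_j(s)$ to $(1,j)$ by the paths of Step 1 and then follow a fixed path to $o$. Moreover, $\psi_A$ takes finitely many values on a compact subinterval of $(0,\infty)$. After increasing $r_0$, it is thus bounded away from $0$ on $[r_0,A^{37}r_0]$. By \eqref{induct} and induction,
\[
\psi_*:=\inf_{s\ge r_0}\psi_{A_0}(s)>0 .
\]

Now take any $\delta$ and $N$, and a corresponding $A\ge A_0$. Since $\psi_A\ge\psi_{A_0}$, inequality \eqref{scales} gives $1-F\le\delta+3/(N\psi_*)$ for large $r$. This proves (R$_i$).

By \eqref{reach}, the chain started at $z$ visits $o$ after time $\tau_r$ with probability at least $c\psi_*$, for all large $r$. As $\tau_r\uparrow\infty$, it visits $o$ infinitely often with positive probability. So $o$ is recurrent. By \eqref{fixed}, we also have $\mu_r\Rightarrow\mu$.

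\medskip\noindent\textbf{Step 5. Equivalence of (b) and (c).}
Put $\bar q=\sum_iq_i$, so that $\bar q/m\le q\le\bar q$.

Assume (b). By Step 4, \eqref{key} holds as $r\to\infty$. Taking $a=1$ gives $\bar q\sim q$ and $q_i/\bar q\to\mu(E_i)$. Hence $\bar q(ar)/\bar q(r)\to H(a):=\sum_iH_i(a)>0$ for all $a\ge1$. By the characterisation theorem \cite[Theorem 1.4.1]{BGT}, $\bar q$ varies regularly and $H(a)=a^{-\alpha}$. Since $H(a)\to0$ as $a\to\infty$, we have $\alpha>0$. This is (c).

Assume (c), and put $I=\{i\colon p_i>0\}$. The probability of never returning to $o$ is at most $q(r)$, which tends to $0$. So $o$ is recurrent. Let $h_i(r)$ be the probability that the cycle contains $y_i(r)$. Apply Lemma~\ref{L1}(ii) at the first passage above $b_i(r)$ on the $i$-th ray. For each fixed $L>1$ this gives
\[
(1-o(1))\big(q_i(r)-q_i(Lr)\big)\le h_i(r)\le q_i(r).
\]
Thus $h_i\sim q_i$ for $i\in I$. Since $h_i(r)\,\Pb_{y_i(r)}(\tau_{Kr}<T_o)\le q(Kr)$, we get
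\[
\limsup_{r\to\infty}\Pb_{y_i(r)}(\tau_{Kr}<T_o)\le K^{-\alpha}/p_i .
\]
So (R$_i$) holds for $i\in I$. By Lemma~\ref{L3}(i), it holds for every regular ray.

We have $\mu_r\{|x|\ge L\}\le q(Lr)/q(r)$ and $\mu_r(E_j)\le q_j(r)/q(r)$. Hence the family $(\mu_r)$ is tight as $r\to\infty$, and every limit point $\mu$ is carried by the rays from $I$. Along the corresponding sequence \eqref{key} applies. The case $a=1$ gives $\bar q\sim q$ along this sequence, and then (c) gives $H_i(a)=p_ia^{-\alpha}$. In other words,
\[
\int_{E_i}\min(a,|x|)\,\mu(\di x)=p_i\,a^{1-\alpha},\qquad a\ge1 .
\]
Taking right derivatives, we find that $\alpha\le1$ and that $\mu$ is the law \eqref{mu}. Therefore $\mu_r\Rightarrow\mu_{\alpha,\bp}$, which includes (b).

\medskip\noindent\textbf{Step 6. Convergence of the paths.}
Assume (c). Let the initial state $z_r$ be fixed or lie on a regular ray, with $\Phi(z_r)/r\to x$. Put $W=W_{\alpha,\bp}(\cdot,x)$, and fix $\ve\in(0,1)$.

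Split the path of the chain into alternating phases. A \emph{waiting} phase lasts until $\rho\ge\ve r$, and a \emph{running} phase lasts until the next exit. We begin with a running phase if $x\ne0$, and with a waiting phase if $x=0$. Split $W$ in the same way, using the level $\ve$ and the hitting of $0$. In $Y^r$ and in $W$, replace each waiting phase by a pause of length $\ve^2$ at the origin. Denote the resulting processes by $Y^{r,\ve}$ and $W^\ve$.

By \eqref{fixed} and Lemma~\ref{L3}(ii), the first waiting phase contains a visit to $o$ with probability tending to $1$. After a visit to $o$, the next running phase is independent of the past, and its starting point, mapped by $\Phi/(\ve r)$, has the law $\mu_{\ve r}$. This law tends to $\mu_{\alpha,\bp}$, which charges only regular rays. By Lemma~\ref{L1}(i), the running phase converges to the corresponding phase of $W$. By Lemma~\ref{L3}(ii), the following waiting phase again contains a visit to $o$ with probability tending to $1$. By induction, any fixed number of running phases converge jointly. Concatenating them with the pauses gives
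\begin{equation}\label{eps}
Y^{r,\ve}\Rightarrow W^\ve,\qquad r\to\infty .
\end{equation}

Fix $T>0$. A running phase that follows a waiting phase starts from a state with $\rho\ge\ve r$. By the invariance principle, for large $r$ it lasts longer than $Tr^2$ with conditional probability at least $c_T\ve$, where $c_T>0$ does not depend on $\ve$. Let $J$ be the number of waiting phases up to the first such long running phase, and let $r^2\Theta$ be their total length. Then $J$ is stochastically dominated by a geometric variable of mean $1/(c_T\ve)$. By Lemma~\ref{L2}, each waiting phase has conditional mean at most $C\ve^2r^2$. Hence $\E(\Theta+\ve^2J)\le C_T\,\ve$ for large $r$.

With probability tending to $1$, all these $J$ waiting phases contain a visit to $o$ and so have positive length. On this event, let $\chi$ be a piecewise linear homeomorphism of $[0,\infty)$ that maps each of the first $J$ pauses onto the corresponding waiting phase and has slope $1$ elsewhere. Then
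\begin{equation}\label{close}
\sup_{t\le T}|Y^r(\chi(t))-Y^{r,\ve}(t)|\le\ve,\qquad \sup_{t\le T}|\chi(t)-t|\le\Theta+\ve^2J .
\end{equation}

The same estimates hold for the pair $W,W^\ve$, with \eqref{meanW} in place of Lemma~\ref{L2}. Thus $W^\ve\Rightarrow W$ as $\ve\to0$. Let $\ve=\ve_r$ tend to $0$ slowly enough. Then \eqref{eps} gives $Y^{r,\ve_r}\Rightarrow W$, and both errors in \eqref{close} tend to $0$ in probability for every $T$. Hence $Y^r\Rightarrow W$. This proves (a) and the remaining assertions of the theorem.\qed

\section{Proof of Theorem \ref{T2}}\label{S6}

We need a gambler's ruin estimate. It is known from the work of Uchiyama \cite{Uch}, and we include a short proof.

\begin{lem}\label{ruin}
As $r\to\infty$, uniformly in $x\ge1$,
\[
\Pb_{(x,i)}(\tau_r<\sigma)=(1+o(1))\min\Big(1,\frac{U_i(x)}{U_i(b_i(r))}\Big).
\]
\end{lem}

\begin{proof}
Drop the index $i$, put $y=b(r)$, and assume $x<y$, since otherwise there is nothing to prove. The function $U(y)=\sum_{0\le k<y}u^-(k)$ is non-decreasing, subadditive, and harmonic for the killed walk. For walks attracted to the normal law it varies regularly with index $1$ \cite{Rog}.

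Let $P=\Pb_x(\tau_r<\sigma)$. Optional stopping gives $U(x)=\E_x[U(R(\cX(\tau_r)));\,\tau_r<\sigma]$. Hence, for $\delta>0$,
\begin{equation}\label{os}
U(y)P\le U(x)\le U((1+\delta)y)\,P+\E_x[\tau_r\wedge\sigma]\;\E[U(y+\xi);\,\xi>\delta y].
\end{equation}
By subadditivity, the last factor is at most $C_\delta\,U(y)\,\E[\xi;\,\xi>\delta y]/y$. This is $o(U(y)/r^2)$, because $r^2\,\E[|\xi|;\,|\xi|>\delta b(r)]/b(r)\to0$ in the domain of attraction of the normal law.

Put $U^+(y)=\sum_{0\le k<y}u^+(k)$ and $\bar y=\lceil y\rceil$. Formula \eqref{green} gives
\[
\E_x[\tau_r\wedge\sigma]\le\sum_{w<y}g(x,w)\le U(x)U^+(y),\qquad U(y)U^+(y)\le\sum_{w\le2\bar y}g(\bar y,w).
\]
The last sum is at most $Cr^2$, because from any site of $[1,2\bar y]$ the walk is killed within $r^2$ steps with probability bounded away from $0$. So the second term on the right of \eqref{os} is $o(U(x))$, uniformly in $x$. Let $r\to\infty$ and then $\delta\to0$.
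\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $N_i(r)$ be the mean number of sojourns in a cycle that lie on the $i$-th ray and reach $\rho\ge r$. By Lemma~\ref{ruin}, $N_i(r)=(1+o(1))\Pi_i(r)$. Let $n_i(r)$ be the mean number of sojourns in a cycle that visit $y_i(r)$. Let $\theta_i(r)>0$ be the probability that the chain started at $y_i(r)$ does not visit this state during $[\sigma,T_o]$. Given that the cycle contains $y_i(r)$, the number of such sojourns is geometric with mean $1/\theta_i(r)$. Hence
\begin{equation}\label{chain}
h_i=\theta_i\,n_i,\qquad n_i\le N_i,\qquad h_i\le q_i\le N_i .
\end{equation}

Suppose that $(N_1,\dots,N_m)\in\RV(-\alpha,\bp)$ with $\alpha>0$, and let $p_i>0$. Lemma~\ref{L1}(ii) gives $n_i(r)\ge(1-o(1))(N_i(r)-N_i(Lr))$ for each $L>1$. So $n_i\sim N_i$.

We show that $\theta_i\to1$. Fix $K>1$. From $y_i(Kr)$ the walk visits $y_i(r)$ before $\sigma$ with probability tending to $1$. Therefore
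\[
1-\theta_i(Kr)\le o(1)+\Pb_{y_i(r)}(T_{y_i(Kr)}<T_o)\le o(1)+\frac{h_i(Kr)}{h_i(r)} .
\]
In terms of $w=1/\theta_i\ge1$, the first relation in \eqref{chain} turns this into
\[
(1-o(1))\,w(Kr)\le1+(K^{-\alpha}+o(1))\,w(r).
\]
The function $w$ is locally bounded, so iteration shows that it is bounded. Then $\limsup w\le1/(1-K^{-\alpha})$, and letting $K\to\infty$ gives $w\to1$. By \eqref{chain}, $q_i\sim N_i$. If $p_j=0$, then $q_j\le N_j=o(\sum_iN_i)$. This proves (c).

Conversely, assume (c). Let $v_i<\infty$. After a sojourn on the $i$-th ray that reaches $\rho\ge r$, another one occurs in the same cycle with conditional probability at most $\beta(r)=\sup_x\Pb_{(x,i)}(B_r)$. Hence $q_i\le N_i\le q_i/(1-\beta(r))$, and $N_i\sim q_i$ by Lemma~\ref{L3}(i).

Let $p_i>0$ instead. By Step 5 and Lemma~\ref{L3}(ii), we have $h_i\sim q_i$ and $1-\theta_i(r)\le\Pb_{y_i(r)}(B_r)\to0$. So $n_i\sim q_i$. Classify the sojourns counted by $N_i(r)$ according to the value of $\rho$ at their first passage of the level $r$. If this value lies in $[r,Lr)$, the sojourn visits $y_i(r)$ with probability $1-o(1)$. If it lies in $[2^kLr,2^{k+1}Lr)$, the sojourn visits $y_i(2^kLr)$ with probability at least $1/2$, for large $r$. Thus
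\[
N_i(r)\le(1+o(1))\,n_i(r)+2\sum_{k\ge0}n_i(2^kLr).
\]
As $n_i(2s)/n_i(s)\to2^{-\alpha}<1$, the sum is at most $Cn_i(Lr)$, with $C$ independent of $L$. Hence $\limsup N_i/q_i\le1+2CL^{-\alpha}$ for every $L$, and $N_i\sim q_i$.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S7}

All variances are now finite. By \eqref{tight}, there is a finite set $G\subset\cN^m$ that contains the last state of a sojourn with probability at least $1/2$, wherever the sojourn starts. There are infinitely many sojourns, so $G$ is visited infinitely often. By $\mathbf H_3$, the state $o$ is recurrent.

Let $\lambda(z)<\infty$ be the mean number of visits to $z$ in a cycle. The mass of $\pi$ is at most $2\sum_{z\in G}\lambda(z)$, so it is finite. Summing over sojourns and using the stationarity of $\pi$ for the entrance points, we get
\begin{equation}\label{balance}
\lambda(y,i)=\sum_x\pi(x,i)\,g_i(x,y),\qquad \pi(z')=\sum_{z\in\cN^m}\lambda(z)\,Q(z,z').
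\end{equation}
Put $\Lambda(t)=\sum_z\pi(z)\min(R(z),t)$. This function is concave and comparable to $\ell=\sum_i\ell_i$. By $\mathbf H_3$ the measure $\pi$ charges every ray, so \eqref{gbound} gives
\begin{equation}\label{lam}
0<c\le\lambda(y,i)\le C\Lambda(y).
\end{equation}

\begin{lem}\label{feedback}
Let $0\le Q'\le Q$ and $\sum_{z,z'}Q'(z,z')R(z')<\infty$. For each $\delta>0$ there is $C_\delta<\infty$ such that
\[
\sum_{z,z'}\lambda(z)\,Q'(z,z')\min(R(z'),t)\le C_\delta+\delta\Lambda(t),\qquad t>0 .
\]
\end{lem}

\begin{proof}
Fix $N$. The terms with $R(z)\le N$ have a sum that is bounded in $t$. Let $z=(x,i)$ with $x>N$. By \eqref{lam} and concavity, $\lambda(z)\le C\Lambda(t)\max(1,x/t)$. If $x\le t$, bound the minimum by $R(z')$. If $x>t$, bound it by $t$ and use $\sum_{z'}Q(z,z')=\Pb(\xi^{(i)}\le-x)$. These terms therefore add up to at most
\[
C\Lambda(t)\sum_{i=1}^m\sum_{x>N}\Big(\sum_{z'}Q'((x,i),z')R(z')+x\,\Pb(\xi^{(i)}\le-x)\Big).
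\]
The series converges, so its tail is at most $\delta/C$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{balance} and \eqref{lam}, $\sum_z\pi(z)R(z)\ge c\,\Gamma$. If $\Gamma<\infty$, then Lemma~\ref{feedback} with $Q'=Q$ gives $\Lambda(t)\le C+\Lambda(t)/2$. Since $\Lambda(t)$ is finite, $\Lambda$ is bounded, and $\sum_z\pi(z)R(z)<\infty$.

By Wald's identity, $V_i$ is $U_i$ multiplied by the mean size of the strict descending ladder height. The renewal theorem gives $V_i(x)\sim x$. Therefore
\[
r\,\Pi_i(r)\sim\sum_x\pi(x,i)\min(V_i(x)/v_i,r).
\]
If $\Gamma<\infty$, the right-hand side has the finite positive limit $v_i^{-1}\sum_x\pi(x,i)V_i(x)$. If $\Gamma=\infty$, then $\ell(r)\to\infty$ and the right-hand side equals $\ell_i(r)+o(\ell(r))$. All rays are regular, so Theorems~\ref{T1} and~\ref{T2} give (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
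Take $M=\{-d,\dots,d\}$ and $o=d$. Identify $(x,\pm)$ with $\pm(d+x)$, so that $\xi^{(\pm)}=\pm\xi_\pm$. Assumptions $\mathbf H_1$--$\mathbf H_3$ hold, because $M$ is finite and $d$ is accessible by Step 1. Up to an error $O(n^{-1/2})$, the process $\varphi(Z([n\cdot])/\sqrt n)$ is the image of $X^n$ under the homeomorphism $(x_+,x_-)\mapsto x_+-x_-$ from $E^2$ to $\R$.

A sojourn starts either with a jump from $M$ or with a jump over $M$. The restriction of $\lambda$ to $M$ is proportional to the stationary law of the chain watched on $M$. Hence jumps of the first kind contribute $\lambda(M)\,\E\min(\eta^\pm,r)+O(1)$ to $\ell_\pm(r)$.

Jumps of the second kind are described by a kernel $Q'\le Q$ with
\[
\sum_{z,z'}Q'(z,z')R(z')\le\sum_\pm\sum_{x\ge1}\E(x+\xi^{(\pm)})^-<\infty .
\]
By Lemma~\ref{feedback}, for every $\delta>0$ there is thus a constant $C_\delta$ such that
\[
\big|\ell_\pm(r)-\lambda(M)\,\E\min(\eta^\pm,r)\big|\le C_\delta+\delta\,\ell(r).
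\]
If $\E|\eta|<\infty$, it follows that $\ell$ is bounded, and Theorem~\ref{T3}(i) applies. Otherwise $\ell(r)\to\infty$ and $\ell_\pm(r)=\lambda(M)\,\E\min(\eta^\pm,r)+o(\ell(r))$, and Theorem~\ref{T3}(ii) applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGT} N.\,H. Bingham, C.\,M. Goldie and J.\,L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BP} A. Bobrowski and A. Pilipenko. Analytic and stochastic description of Brownian motions on star graphs. arXiv:2511.20039.
\bibitem{HS} J.\,M. Harrison and L.\,A. Shepp. On skew Brownian motion. \emph{Ann. Probab.} 9 (1981), 309--313.
\bibitem{IL} I.\,A. Ibragimov and Yu.\,V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.
\bibitem{IMPS} A. Iksanov, A. Marynych, A. Pilipenko and I. Samoilenko. \emph{Locally Perturbed Random Walks}. Birkh\"auser, 2025.
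\bibitem{IP} A. Iksanov and A. Pilipenko. A functional limit theorem for locally perturbed random walks. arXiv:1504.06930.
\bibitem{IPP} A. Iksanov, A. Pilipenko and B. Povar. Functional limit theorems for random walks perturbed by positive alpha-stable jumps. \emph{Bernoulli} 29 (2023), 1638--1662.
\bibitem{Ito} K. It\^o. Poisson point processes attached to Markov processes. \emph{Proc. Sixth Berkeley Symp.}, vol.~III (1972), 225--239.
\bibitem{JS} J. Jacod and A.\,N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{LS} A. Lambert and F. Simatos. The weak convergence of regenerative processes using some excursion path decompositions. arXiv:1202.2878.
\bibitem{Lam} J. Lamperti. An occupation time theorem for a class of stochastic processes. \emph{Trans. Amer. Math. Soc.} 88 (1958), 380--387.
\bibitem{LW} L. Li and Z. Wang. Discrete approximations of Feller's Brownian motions. arXiv:2612.16057.
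\bibitem{NP} H.-L. Ngo and M. Peign\'e. Limit theorem for perturbed random walks. arXiv:1906.00440.
\bibitem{PP} I. Pavlyukevich and A. Pilipenko. Walsh's Brownian motion and Donsker scaling limits of perturbed random walks. arXiv:2310.10809.
\bibitem{PV} M. Peign\'e and T.\,D. Vo. A functional limit theorem for lattice oscillating random walk. arXiv:2309.05329.
\bibitem{Pil} A. Pilipenko. Functional limit theorems for perturbed random walks. arXiv:2609.17262.
\bibitem{PPr14} A. Pilipenko and Yu. Prykhodko. Limit behavior of a simple random walk with non-integrable jump from a barrier. \emph{Theory Stoch. Process.} 19 (2014).
\bibitem{PPr15} A. Pilipenko and Yu. Prykhodko. On a limit behavior of a sequence of Markov processes perturbed in a neighborhood of a singular point. arXiv:1509.03529.
\bibitem{PS} A. Pilipenko and A. Sarantsev. Boundary approximation for sticky jump-reflected processes on the half-line. arXiv:2303.02771.
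\bibitem{Rog} B.\,A. Rogozin. The distribution of the first ladder moment and height and fluctuation of a random walk. \emph{Theory Probab. Appl.} 16 (1971), 575--595.
\bibitem{Spitzer} F. Spitzer. \emph{Principles of Random Walk}, 2nd ed. Springer, 1976.
\bibitem{Uch} K. Uchiyama. The two-sided exit problem for a random walk on $\Z$ with infinite variance I. Preprint, 2019. See also arXiv:1805.03971.
\bibitem{Walsh} J.\,B. Walsh. A diffusion with a discontinuous local time. \emph{Ast\'erisque} 52--53 (1978), 37--45.
\bibitem{Yano} K. Yano. Functional limit theorems for processes pieced together from excursions. arXiv:1309.2652.
\end{thebibliography}

\end{document}
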